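\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fh}{\mathfrak h}

\begin{document}

\title[Totally nonnegative unipotent elements]{A Short Proof of Regularity for Totally Nonnegative Unipotent Elements}
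\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Xie proved Lusztig's conjecture that a totally nonnegative unipotent element of a reductive group is regular in a Levi subgroup. We give a short proof that treats all types at once and rests on one $\mathfrak{sl}_2$ lemma. The same lemma proves, without a computer, that their weight algorithm finds the Levi subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a complex connected reductive group with a split real form and a pinning, and $G_{\geq0}$ is Lusztig's totally nonnegative monoid \cite{L94}. We ask which unipotent classes of $G$ meet $G_{\geq0}$. The following is known.

\begin{itemize}
\item Lusztig \cite[Theorem 6.6]{L94} partitioned the unipotent elements of $G_{\geq0}$ into cells, one for each pair $(w_1,w_2)$ of Weyl group elements with disjoint supports. He later conjectured that each such element is regular in a Levi subgroup \cite[\S9.2]{L19}.
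\item He and Lusztig \cite[Lemma 1.1]{HL} found the cells that meet the regular unipotent class of $G$.
\item Chen and Xie \cite{CX} proved the conjecture. They compute Jordan forms in types $A$ and $D$. In type $E$ they conjugate explicitly in five local configurations and check that one of these always occurs. The other types are reached by folding. Their algorithm for the Levi subgroup is verified by computer in type $E$.
\end{itemize}

We give a new proof of the whole main theorem of \cite{CX}.

\begin{theorem*}[Chen--Xie]
All elements of the cell attached to $(w_1,w_2)$ are conjugate, and their class is determined by $\supp(w_1)$ and $\supp(w_2)$. This class is the set of regular unipotent elements of the conjugates of a standard Levi subgroup $L_J$. The set $J$ is computed by Algorithm~\ref{alg}, after unfolding if $G$ is not simply-laced.
\end{theorem*}

As in \cite{CX}, we represent the class by a sum of positive and negative simple root vectors. As in their treatment of type $E$, we then delete summands without changing the orbit. Two steps are new. First, a single inequality guarantees that a deletion is allowed (Lemma~\ref{lem:pattern}), so no conjugating element has to be written down. Second, an argument on trees shows that the inequality always holds somewhere (Lemma~\ref{lem:detect}). We need no Jordan forms, no classification of unipotent classes and no enumeration of labeled diagrams.

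The tools are classical. Showing that a unipotent orbit is both open and closed is a standard way to prove Kostant's conjugacy theorems \cite{Ko}. Comparing a grading with that of an $\mathfrak{sl}_2$-triple is familiar from the theory of good gradings \cite{EK}.

Sections~\ref{sec:prelim}, \ref{sec:main}, \ref{sec:pattern} and \ref{sec:detect} form a complete proof of Lusztig's conjecture, and they give a procedure for finding $J$ in every type. Sections~\ref{sec:weight}, \ref{sec:folding} and \ref{sec:weightproof} are needed only to show that the particular algorithm of \cite{CX} is correct too.

\section{Preliminaries}\label{sec:prelim}

We fix notation for total positivity and then collect the facts on adjoint orbits that we use.

\subsection{Total positivity}
Let $T$ be the maximal torus of the pinning, $W$ the Weyl group, $\Phi\supset\Phi^+\supseteq I$ the roots, positive roots and simple roots, and $\fg$ the Lie algebra of $G$. For $\alpha\in I$, write the root subgroups of the pinning as $u_{\pm\alpha}(a)=\exp(aX_{\pm\alpha})$. Given a reduced expression $w=s_{\gamma_1}\cdots s_{\gamma_k}$, put $\supp(w)=\{\gamma_1,\dots,\gamma_k\}$ and
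\[
U^\pm(w)=\{u_{\pm\gamma_1}(a_1)\cdots u_{\pm\gamma_k}(a_k)\mid a_1,\dots,a_k>0\}.
\]
These sets depend only on $w$ \cite[Proposition 2.7]{L94}. By \cite[Theorem 6.6]{L94}, the set of unipotent elements of $G_{\geq0}$ is the disjoint union of the \emph{cells} $U^+(w_1)U^-(w_2)$ with $\supp(w_1)\cap\supp(w_2)=\emptyset$.

\subsection{Nilpotent elements and adjoint action}
We view subsets $K\subseteq I$ as Dynkin diagrams. Let $\Phi_K$, $L_K$ and $\fl_K$ be the root system, Levi subgroup and Levi subalgebra of $K$, and put
\[
h_K=\sum_{\delta\in\Phi_K^+}\delta^\vee ,
\]
so that $\alpha(h_K)=2$ for $\alpha\in K$. The coefficient of a simple root $\alpha$ in a root $\delta$ is written $[\delta:\alpha]$. We write $Y\sim Y'$ when $Y,Y'\in\fg$ are conjugate under $G$. The following facts are standard \cite{Ko,CM}.

\begin{enumerate}[label=(F\arabic*)]
\item The exponential is an equivariant bijection from the nilpotent elements of $\fl_K$ to the unipotent elements of $L_K$. In particular it preserves regularity.
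\item The regular nilpotent elements of $\fl_K$ form one $L_K$-orbit, which is dense in the nilpotent cone. A sum of nonzero root vectors over a base of $\Phi_K$ is such an element. It belongs to an $\mathfrak{sl}_2$-triple in $\fl_K$ whose neutral element is the sum of the coroots that are positive for that base.
\item Let $(Y,h,Y^-)$ be an $\mathfrak{sl}_2$-triple acting on a finite-dimensional space. Every $h$-eigenvector with eigenvalue at least $1$ lies in the image of $Y$.
\end{enumerate}

\begin{lemma}\label{lem:orbit}
Let $A\subseteq G$ be a closed unipotent subgroup with Lie algebra $\fa$. Let $Y\in\fg$ and $V=[\fa,Y]$. If $[\fa,V]\subseteq V$, then $\Ad(A)Y=Y+V$.
\end{lemma}

\begin{proof}
The group $A=\exp\fa$ preserves $Y+V$. The orbit of $Y$ has tangent space $V$, so it is open in $Y+V$. It is also closed, as is every orbit of a unipotent group on an affine variety \cite[Theorem 2]{Ro}.
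\end{proof}

The next lemma is Richardson's tangent space argument \cite{Ri}.

\begin{lemma}\label{lem:rich}
Let $H\subseteq G$ be a closed connected reductive subgroup with Lie algebra $\fh$, and let $Y\in\fh$. If $Y'\in\overline{\Ad(H)Y}$ and $Y'\sim Y$, then $Y'\in\Ad(H)Y$.
\end{lemma}

\begin{proof}
Since $\fh$ has an $H$-stable complement in $\fg$, we have $[\fg,Y']\cap\fh=[\fh,Y']$. So the variety $\Ad(G)Y\cap\fh$ and its smooth subvariety $\Ad(H)Y'$ have the same tangent space at $Y'$. Hence $\Ad(H)Y'$ is a neighborhood of $Y'$ in that variety, and it meets $\Ad(H)Y$.
\end{proof}

\section{Main result}\label{sec:main}

In this section we pass to the Lie algebra and state the theorem in the form we prove. Fix disjoint subsets $J_1,J_2\subseteq I$ and put $S=J_1\cup J_2$. For $K\subseteq S$, set
\[
X(K)=\sum_{\alpha\in K\cap J_1}X_\alpha+\sum_{\alpha\in K\cap J_2}X_{-\alpha}.
\]

\subsection{The class of a cell}
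Let $\mathcal C_{(J_1,J_2)}$ be the conjugacy class of $\exp X(S)$.

\begin{lemma}\label{lem:cell}
If $\supp(w_1)=J_1$ and $\supp(w_2)=J_2$, then $U^+(w_1)U^-(w_2)\subseteq\mathcal C_{(J_1,J_2)}$.
\end{lemma}

\begin{proof}
Let $\fa$ be the sum of the root spaces $\fg_\delta$ for $\delta\in\Phi_{J_1}^+\cup-\Phi_{J_2}^+$, and let $V$ be the sum of those with $\delta\notin\pm I$. The two halves of $\fa$ commute, because a difference of positive roots with disjoint supports is neither a root nor zero. So $\fa$ is the Lie algebra of a unipotent group, and $[\fa,\fa]\subseteq V$. Applying (F2) and (F3) to $\fl_{J_1}$ and $\fl_{J_2}$, graded by height, gives $[\fa,X(S)]=V$.

By the Campbell--Hausdorff formula, the logarithm of an element of the cell lies in $\sum_{J_1}a_\alpha X_\alpha+\sum_{J_2}a_\alpha X_{-\alpha}+V$ with all $a_\alpha>0$. An element of $T$ moves it into $X(S)+V$, and Lemma~\ref{lem:orbit} then moves it to $X(S)$.
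\end{proof}

\subsection{Separated subsets}

\begin{definition}
Following \cite{CX}, a \emph{chunk} of $K\subseteq S$ is a connected component of $K\cap J_1$ or of $K\cap J_2$. Two chunks are \emph{adjacent}, or \emph{neighbors}, if a bond of the Dynkin diagram joins them. We call $K$ \emph{separated} if no two of its chunks are adjacent.
\end{definition}

Of two adjacent chunks, one lies in $J_1$ and the other in $J_2$. A Dynkin diagram has no cycles, so exactly one bond (possibly multiple) joins them, and the chunks of $K$ form a forest.

If $J$ is separated, then $(J\cap J_1)\cup-(J\cap J_2)$ is a base of $\Phi_J$. By (F2),
\begin{equation}\label{eq:sep}
X(J)\text{ is regular nilpotent in }\fl_J,\text{ with neutral element }h_{J\cap J_1}-h_{J\cap J_2}.
\end{equation}

\begin{theorem}\label{thm:main}
There is a separated subset $J\subseteq S$ with $X(S)\sim X(J)$.
\end{theorem}

The proof is in Section~\ref{sec:detect}. With Lemma~\ref{lem:cell}, the following corollary gives the first two assertions of the theorem in the introduction.

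\begin{corollary}\label{cor:main}
For any $J$ as in Theorem~\ref{thm:main}, $\mathcal C_{(J_1,J_2)}\cap L_J$ is the set of regular unipotent elements of $L_J$.
\end{corollary}

\begin{proof}
By \eqref{eq:sep}, (F2) and Lemma~\ref{lem:rich}, the $G$-orbit of $X(J)$ meets $\fl_J$ exactly in the regular nilpotent orbit. Now use (F1).
\end{proof}

In the language of \cite{CX}, such a $J$ represents the value of the fusion map at $(J_1,J_2)$.

\section{The weight algorithm}\label{sec:weight}

In this section $G$ is simply-laced, and we restate \cite[Algorithm 4.3]{CX}. The algorithm works on one connected subset $\Gamma\subseteq S$ at a time, starting with the components of $S$. We number $\Gamma$ as in \cite{Bou}. Thus in type $E$ the branching vertex is $4$, and the arms are $\{2\}$, $\{3,1\}$ and $\{5,6,\dots\}$. If $\Gamma$ has a branching vertex, we call it $b$ and write $Z$ for the chunk containing it. All other chunks have type $A$.

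The \emph{weight} $\wt C$ of a chunk $C$ is $k+1$ in type $A_k$, $2p-1$ in type $D_p$, and $\infty$ in type $E$. When $\Gamma=D_n$, the chunk $\{n-2,n-1,n\}$ counts as type $D_3$ and not as type $A$. When $\Gamma$ has type $E$, the chunk $Z$ is called $A^b$ if it has two vertices. It is called $A^\#$ if it has three vertices with $b$ in the middle, or if $\Gamma=E_8$ and $Z=\{1,2,3,4\}$.

The chunks of $\Gamma$ of greatest weight are \emph{dominant}. A \emph{selection} is a set of pairwise nonadjacent dominant chunks. A selection has an \emph{extra vertex} if it contains $Z$ and some end vertex of $\Gamma$ adjacent to $b$ lies outside $Z$.

\begin{algorithm}\label{alg}
Start with all selections. Skip any of Steps 3--5 that would leave none.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Keep the selections of largest size.
\item Keep those with the most chunks of type $A$.
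\item Keep those with no extra vertex.
\item Keep those containing a chunk $A^\#$.
\item Keep those containing no chunk $A^b$.
\item Choose any remaining selection $P$.
\item Move the vertices of the chunks in $P$ to the output $J$, and discard the vertices adjacent to these chunks. Repeat on each connected component of what is left of $\Gamma$.
\end{enumerate}
\end{algorithm}

The output is separated by construction.

\begin{theorem}\label{thm:weight}
Every output $J$ of Algorithm~\ref{alg} satisfies $X(S)\sim X(J)$.
\end{theorem}

The proof is in Section~\ref{sec:weightproof}.

\section{Folding}\label{sec:folding}

Here we deduce from Theorem~\ref{thm:weight} that the algorithm also serves in the non-simply-laced types. Nothing later depends on this section.

We may assume that $\fg$ is simple. Then $\fg=\dot\fg^\sigma$, where $\dot\fg$ is simple and simply-laced and $\sigma$ is a pinned automorphism of order $2$ or $3$; see \cite[1.5--1.6]{L94}. Let $\pi\colon\dot I\to I$ be the projection of simple roots. After rescaling root vectors, $X(K)=X(\pi^{-1}K)$ for all $K\subseteq S$.

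\begin{proposition}
Applied to $(\pi^{-1}J_1,\pi^{-1}J_2)$, Algorithm~\ref{alg} has a $\sigma$-stable output. For any such output $\dot J$, the set $J=\pi(\dot J)$ is separated and $X(S)\sim X(J)$.
\end{proposition}

\begin{proof}
On components that $\sigma$ permutes, make corresponding choices. Suppose $\sigma$ preserves a component $\Gamma$ and acts on it nontrivially. In type $A$, let $Z$ be the chunk containing the midpoint of $\Gamma$. In all types $Z$ is $\sigma$-stable, and the components of $\Gamma\setminus Z$ are fixed pointwise or permuted freely. Take $P$ as in Step 6. By Step 1, it has equally many chunks in any two of these components that lie in one $\sigma$-orbit. Copy its part in one component of each orbit to the others. This gives a $\sigma$-stable selection of the same size, which survives Steps 2--5 because these depend only on whether $Z$ is selected. So a $\sigma$-stable output exists.

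A bond of $I$ lifts to a bond of $\dot I$, so $J$ is separated. By Theorem~\ref{thm:weight}, $X(S)$ and $X(J)$ are conjugate under the adjoint group of $\dot\fg$. Also $X(J)\in\overline{\Ad(T)X(S)}$, since the simple roots are linearly independent. Apply Lemma~\ref{lem:rich} to $\fg\subset\dot\fg$.
\end{proof}

\section{Arbitrary type}

In this section we prove Theorems~\ref{thm:main} and \ref{thm:weight}. Until Section~\ref{sec:weightproof}, the group $G$ is arbitrary.

\subsection{A single local pattern}\label{sec:pattern}
Let $K\subseteq S$. For adjacent chunks $D,C$ of $K$, let $\beta$ be the vertex of $C$ adjacent to $D$, and define the integer
\[
d(D,C)=\beta(h_{C\setminus\{\beta\}}-h_D).
\]
Now fix a chunk $D$, with neighbors $C_1,\dots,C_m$ and corresponding vertices $\beta_i\in C_i$. Put
\[
d_i=d(D,C_i),\qquad N=\{\beta_1,\dots,\beta_m\},\qquad \widehat D=D\cup C_1\cup\dots\cup C_m .
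\]
We say that $D$ \emph{can be detached} if $X(K)\sim X(K\setminus N)$.

\begin{lemma}\label{lem:pattern}
The chunk $D$ can be detached provided that
\begin{equation}\label{eq:key}
\sum_{i=1}^m(d_i-2)\,[\delta:\beta_i]\geq-1\qquad\text{for all }\delta\in\Phi^+_{\widehat D}.
\end{equation}
\end{lemma}

\begin{proof}
Exchanging positive and negative roots if necessary, we assume that $D\subseteq J_2$, so that all $C_i\subseteq J_1$. The set $M=\widehat D\setminus N$ is separated. By \eqref{eq:sep}, $Y=X(M)$ belongs to an $\mathfrak{sl}_2$-triple in $\fl_M$ with neutral element $h=h_{M\cap J_1}-h_D$, and we have $\beta_i(h)=d_i$. This triple acts on the nilpotent subalgebra
\[
\fn=\bigoplus_{\delta\in\Phi^+_{\widehat D}\setminus\Phi_M}\fg_\delta .
\]
Grade $\fl_{\widehat D}$ by giving degree $-1$ to the simple roots in $D$ and degree $1$ to the other simple roots. Then $Y$ has degree $1$. For $\delta\in\Phi_{\widehat D}$ we have
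\[
\delta(h)=2\deg\delta+\sum_i(d_i-2)\,[\delta:\beta_i],
\]
since both sides are linear in $\delta$ and agree on simple roots. By \eqref{eq:key}, the eigenvalues of $h$ on the degree one part $\fn_1$ are at least $1$. So $\fn_1\subseteq[Y,\fn]$ by (F3), and comparing degrees gives $\fn_1=[\fn_0,Y]$. Since $X(\widehat D)=Y+\sum_iX_{\beta_i}$ lies in $Y+\fn_1$, Lemma~\ref{lem:orbit} gives $g\in\exp\fn_0$ with $\Ad(g)Y=X(\widehat D)$.

It remains to see that $g$ fixes $X(K\setminus\widehat D)$. Let $\gamma\in K\setminus\widehat D$ and $\delta\in\Phi^+_{\widehat D}$. If $\gamma\in J_2$, then $[\fg_\delta,X_{-\gamma}]=0$, because $\delta-\gamma$ has coefficients of both signs. If $\gamma\in J_1$, then $\gamma$ is not adjacent to $\widehat D$, for otherwise it would lie in some $C_i$. Hence $[\fg_\delta,X_\gamma]=0$.
\end{proof}

Since positive roots in type $A$ have coefficients $0$ and $1$, we get the following.

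\begin{corollary}\label{cor:pattern}
The chunk $D$ can be detached in each of these cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item all $d_i\geq2$;
\item $\widehat D$ has type $A$, all $d_i\geq1$, and at most one $d_i$ equals $1$.
\end{enumerate}
\end{corollary}

\subsection{Finding the pattern}\label{sec:detect}
For a vertex $\alpha$ of a chunk $D$, let $r_\alpha$ be the coefficient of $\alpha^\vee$ in $h_D$, and let $q_\alpha=-\alpha(h_{D\setminus\{\alpha\}})$. If a bond joins $\alpha\in D$ to a vertex $\beta$ of another chunk $C$, then
\begin{equation}\label{eq:d}
d(D,C)=|\beta(\alpha^\vee)|\,r_\alpha-q_\beta .
\end{equation}
If $D$ has type $A_k$ and $\alpha$ is its $i$th vertex, then
\begin{equation}\label{eq:A}
r_\alpha=i(k+1-i),\qquad q_\alpha=(i-1)+(k-i)=k-1 .
\end{equation}
Call two adjacent chunks $D,C$ \emph{tied} if $D\cup C$ has type $A$ and $|D|=|C|$.

\begin{lemma}\label{lem:compare}
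Let $D,C$ be adjacent chunks. If they are tied, then $d(D,C)=d(C,D)=1$. Otherwise $d(D,C)\geq2$ or $d(C,D)\geq2$.
\end{lemma}

\begin{proof}
If $D\cup C$ has type $A$, then $d(D,C)=|D|-|C|+1$ by \eqref{eq:d} and \eqref{eq:A}, and we are done. For the remaining case we claim:
\begin{center}
$r_\alpha-q_\alpha\geq1$, with equality only if $D$ has type $A$ and $\alpha$ is an end of $D$.
\end{center}

The vector $v=h_D-h_{D\setminus\{\alpha\}}$ is the sum of the $\delta^\vee$ over $\delta\in\Phi_D^+$ with $[\delta:\alpha]>0$. As $\alpha(v)=q_\alpha+2$, the coefficient of $\alpha^\vee$ in $s_\alpha v$ is $r_\alpha-q_\alpha-2$. The term $\delta=\alpha$ contributes $-1$ to this coefficient. Every other term stays positive under $s_\alpha$ and so contributes at least $0$. A term orthogonal to $\alpha$ contributes at least $1$. Such a term exists unless $\alpha$ is an end of a diagram of type $A$. Indeed, walk from $\alpha$ to the first fork or multiple bond. This gives a subdiagram $G_2$, or a subdiagram $B_k$, $C_k$ $(k\geq2)$ or $D_k$ $(k\geq3)$ in which $\alpha=\varepsilon_1-\varepsilon_2$. In $G_2$ take the positive root orthogonal to $\alpha$, and otherwise take $\varepsilon_1+\varepsilon_2$. This proves the claim.

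If $D\cup C$ is not of type $A$, then the bond between $\alpha$ and $\beta$ is multiple, or the claim is strict for $\alpha$ or for $\beta$. By \eqref{eq:d}, $d(D,C)+d(C,D)\geq3$.
\end{proof}

\begin{lemma}\label{lem:detect}
If $K$ is not separated, then Corollary~\ref{cor:pattern} applies to some chunk that has a neighbor.
\end{lemma}

\begin{proof}
In the forest of chunks of $K$, take a tree with at least one edge. By Lemma~\ref{lem:compare}, we can direct each edge that is not a tie as $D\to C$ with $d(D,C)\geq2$. Contract the ties. The resulting directed tree has a vertex with no incoming edge. This vertex is a subtree $\mathcal T$ whose edges are all ties, and $d(D,C)\geq2$ whenever $D\in\mathcal T$ is adjacent to $C\notin\mathcal T$. If $\mathcal T$ is a single chunk, case (a) applies to it.

Otherwise $\mathcal T$ has two distinct leaves $D$ and $D'$, and both satisfy the numerical conditions of case (b). The intersection $\widehat D\cap\widehat{D'}$ is $D\cup D'$, a single chunk of $\mathcal T$, or empty, according as the distance between the leaves is one, two, or more. So it has type $A$ or is empty. Now a connected Dynkin diagram contains at most one minimal connected subdiagram not of type $A$, namely its multiple bond or its $D_4$. This cannot lie in both $\widehat D$ and $\widehat{D'}$. So one of the two has type $A$, and case (b) applies.
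\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $J\subseteq S$ minimal with $X(J)\sim X(S)$. By Lemma~\ref{lem:detect}, $J$ is separated.
\end{proof}

The proof is constructive: to find $J$, detach chunks by Corollary~\ref{cor:pattern} until no two are adjacent.

\begin{example}
(1) In $E_8$, let $J_1=\{1,2,3,4\}$ and $J_2=\{5,6,7,8\}$. This case takes a chain of ten conjugations in \cite[Lemma 7.1]{CX}. Here $d(J_1,J_2)=6-3\geq2$, so $J=I\setminus\{5\}$.

(2) In $D_5$, let $J_1=\{1,2,5\}$ and $J_2=\{3,4\}$. The chunks $\{1,2\}$ and $\{3,4\}$ both satisfy the numerical conditions of case (b), but only the first has $\widehat D$ of type $A$. Detaching it gives the class $A_2+2A_1$. Deleting the vertices adjacent to the second would give $A_2+A_1$. So the condition on $\widehat D$ cannot be dropped.
\end{example}

\subsection{The proof of Theorem~\ref{thm:weight}}\label{sec:weightproof}
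Let $G$ be simply-laced, and consider one round of the algorithm, with diagram $\Gamma$ and selection $P$. It suffices to detach the chunks of $P$ one after another by Lemma~\ref{lem:pattern}. Other components play no role, since \eqref{eq:key} involves only $\widehat D$. Below, (a) and (b) refer to Corollary~\ref{cor:pattern}.

Suppose first that $\Gamma$ has type $E$ and $Z$ is not of type $A$. Then $Z\supseteq\{2,3,4,5\}$ and the other chunks have at most three vertices, so $P=\{Z\}$. For $\alpha\in Z$ we have $r_\alpha\geq|Z|\geq4$, since each path in $Z$ starting at $\alpha$ gives a positive coroot. For $\beta\notin Z$ we have $q_\beta\leq2$. So (a) applies.

In all other cases, a chunk of $\Gamma$ or of a subset of $\Gamma$ has type $A$, or has type $D_p$ inside $\Gamma=D_n$. A chunk of the second kind can have a neighbor only at its first vertex, where $r=2p-2$ and $q=2p-4$. Together with \eqref{eq:d} and \eqref{eq:A}, this gives
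\begin{equation}\label{eq:wt}
d(D,C)\geq\wt D-\wt C+1 .
\end{equation}
The inequality is strict if $C$ has type $D_p$, or if $D$ has type $A$ and $C$ is attached to an interior vertex of $D$.

\smallskip
\noindent\textbf{Case 1.} \emph{$Z\in P$, but some selection $P'$ of the same size omits $Z$.}

The selection $P'$ has only chunks of type $A$ and no extra vertex. By Steps 2 and 3, the same holds for $P$. This rules out $\Gamma=D_n$, so $\Gamma$ has type $E$ and $\{2,4\}\subseteq Z$. By Step 5, $|Z|\geq3$. Any other dominant chunk therefore lies in $\{5,6,7,8\}$, and there is room for only one, say $C$. Thus $P'=\{C\}$, $P=\{Z\}$, and $C$ is adjacent to $Z$.

If $5\in C$, then $C$ is attached to the interior vertex $4$ of $Z$, and (a) applies to $Z$ by \eqref{eq:wt}. Otherwise $Z=\{2,4,5\}$ and $C=\{6,7,8\}$. Then $d(Z,C)=1$, and $d(Z,C')\geq3$ for the chunk $C'$ containing $3$. For the root $\theta=\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5$ and any positive root $\delta$, we have
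\[
[\delta:\alpha_3]-[\delta:\alpha_6]=\delta(\theta^\vee)\geq-1 .
\]
So \eqref{eq:key} holds for $Z$.

\smallskip
\noindent\textbf{Case 2.} \emph{All remaining situations, including $\Gamma$ of type $A$.}

Let $F$ be the forest of dominant chunks. Then:
\begin{itemize}
\item[$(*)$] $P$ is an independent set of largest size in $F$, and if $Z\in P$, then every such set contains $Z$.
\end{itemize}
We claim that some $D\in P$ has degree $0$ in $F$, or has degree $1$ and is not $Z$. If not, $F$ has at least $2|P|-1$ edges, and at least $2|P|$ unless $Z\in P$. But a forest has fewer edges than vertices, and each class of a two-coloring of $F$ has at most $|P|$ vertices. So $Z\in P$ and both classes have size $|P|$. One of them omits $Z$, contradicting $(*)$.

We show that this $D$ can be detached. In degree $0$, (a) applies by \eqref{eq:wt}. In degree $1$, (b) applies if $\widehat D$ has type $A$. Suppose it does not, and let $C$ be the dominant neighbor of $D$. Then $\widehat D$ contains $b$ and the three adjacent vertices. So $b$ lies in a neighbor $Z'$ of $D$. (Here $Z'=Z$; when we repeat the argument below, $Z'\subseteq Z$.) Two neighbors of $D$ are never adjacent, so all four vertices lie in $D\cup Z'$, and at most one lies in $D$. Hence $|Z'|\geq3$. As $D$ is dominant, $|D|\geq3$, so $D$ lies in the long arm of $\Gamma$.

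\begin{itemize}
\item Suppose $\Gamma$ has type $E$. Since $Z$ has type $A$, we get $5\in D$, and $Z$ is $\{2,3,4\}$ or $\{1,2,3,4\}$. No third chunk of $\Gamma$ can be dominant, so $C=Z$ and $Z$ is a chunk $A^\#$. Then $\{Z\}$ survives Steps 1--3, and Step 4 rejects $P=\{D\}$. So this does not occur.
\item Suppose $\Gamma=D_n$. Then $Z'$ has type $D_p$, so \eqref{eq:wt} is strict for $d(D,Z')$. If $C=Z'$, then (a) applies. Otherwise the neighbors of $D$ are $C$ and $Z'$, with $d(D,C)\geq1$ and $d(D,Z')\geq3$. Their vertices adjacent to $D$ are $\alpha_i$ and $\alpha_j$ respectively, with $i<j\leq n-2$. For a positive root $\delta=\varepsilon_k\pm\varepsilon_l$, the number $[\delta:\alpha_j]-[\delta:\alpha_i]$ is the sum of the coordinates of $\delta$ in positions $i+1,\dots,j$. This is at least $-1$, so \eqref{eq:key} holds.
\end{itemize}

Detaching $D$ breaks its neighbors into chunks of smaller weight and changes no other chunk. Remove $D$ from $P$, and remove $D$ and its dominant neighbor, if any, from $F$. Property $(*)$ persists, because adding $D$ to an independent set of the new forest gives an independent set of the old one. We repeat the argument on the remaining vertices, keeping the numbering of $\Gamma$ and the original dominant weight, until $P$ is empty. \qed

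\begin{thebibliography}{99}

\bibitem{L94} G. Lusztig, \emph{Total positivity in reductive groups}, in: Lie theory and geometry, Progr. Math. 123, Birkh\"auser, 1994, 531--568.

\bibitem{L19} G. Lusztig, \emph{Total positivity in reductive groups, II}, Bull. Inst. Math. Acad. Sin. (N.S.) 14 (2019).

\bibitem{HL} X. He and G. Lusztig, \emph{Total positivity and conjugacy classes}, arXiv:2201.12479.

\bibitem{CX} H. Chen and K. Xie, \emph{Regularity of unipotent elements in total positivity}, arXiv:2308.07859.

\bibitem{Ko} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959), 973--1032.

\bibitem{EK} A. G. Elashvili and V. G. Kac, \emph{Good gradings of simple Lie algebras}, arXiv:math-ph/0312030.

\bibitem{CM} D. H. Collingwood and W. M. McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

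\bibitem{Ro} M. Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. 101 (1961), 211--223.

\bibitem{Ri} R. W. Richardson, \emph{Conjugacy classes in Lie algebras and algebraic groups}, Ann. of Math. 86 (1967), 1--15.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\end{thebibliography}

\end{document}
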